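\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Elementary Analysis of Logistic Rounding for Boolean Max $k$-CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This note gives an elementary proof that Boolean Max $k$-CSP has a $(1-O(1/k))k/2^k$ approximation algorithm. This implies the $(1-O(\log k/k))k/2^k$ guarantee of Makarychev~\cite{Mak}. The earlier proofs of the sharp constant~\cite{Mak,Bakshi} rely on Gaussian inequalities from Mulgund's resolution of the Weak Simplex Conjecture~\cite{Mulgund}. We round with the logistic function, and then need only Jensen's inequality and a one-dimensional Gaussian integral.
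\end{abstract}

\section{Introduction}

A random assignment is a $1/2^k$ approximation for Boolean Max $k$-CSP. Hast~\cite{hast05} beat it by a factor of $\Omega(k/\log k)$, and Charikar, Makarychev, and Makarychev~\cite{cmm} by a factor of $0.44k$. Makarychev and Makarychev~\cite{MM} raised the factor to $(0.626612-o_k(1))k$ and conjectured that $(1-o_k(1))k$ is attainable~\cite{MMSurvey}. The conjecture was proved independently by Makarychev~\cite{Mak}, with guarantee $(1-O(\log k/k))k/2^k$, and by Bakshi~\cite{Bakshi}, with guarantee $k/2^k-\varepsilon$ for $k\ge10$. We give a short, self-contained proof of the guarantee $(k-7)/2^k$, which lies between these two.

The leading constant cannot be improved. Under the Unique Games Conjecture, this follows from the work of Austrin and Mossel~\cite{am09}, later sharpened by De and Mossel~\cite{DeMossel}. When $k+1$ is a power of two, Chan~\cite{chan12} showed that a $(k+1)/2^k+\varepsilon$ approximation is NP-hard.

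\medskip\noindent\textbf{Overview.}
In the SDP relaxation, the $k$ vectors of a clause $C$ have a common component $z_C$. The difficulty is that their remaining components may be correlated arbitrarily. We project the vectors onto a Gaussian vector to get small scores $y_u$, and set $x_u=1$ with probability
\[
\frac{e^{y_u}}{e^{y_u}+e^{-y_u}}\ \ge\ \frac12\,e^{y_u-y_u^2/2}.
\]
A product of such lower bounds is the exponential of a \emph{sum} over the variables. Once we condition on the common component, Jensen's inequality replaces the sum by its mean, which does not depend on the unknown correlations. For $s=\|z_C\|^2$, the result is
\[
\Pr(C\text{ is satisfied})\ \ge\ \frac1{2^k}\exp\left(\frac{ks}{1+2s}-1\right)\ \ge\ \frac{k-6}{2^k}\,s .
\]
The same computation covers all $s\in[0,1]$, so we do not split the clauses into cases or mix two algorithms.

\medskip\noindent\textbf{Related work.}
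The relaxation comes from~\cite{MM}, and conditioning on the common component is used in~\cite{Mak,Bakshi}. Our rounding belongs to the RPR$^2$ family of Feige and Langberg~\cite{FL}; biased independent bits were used for Max $k$-CSP already in~\cite{hast05}. The closest work is Bakshi's. He adds noise so that the SDP accounts for a $\Theta(1/k)$ fraction of the variance, and he finishes by comparing an exponential with its tangent line. In a warm-up, after applying Mulgund's theorem, he also bounds the normal distribution function below by the exponential of a quadratic and integrates. Our contribution is to apply such a bound \emph{first}, to a rounding function for which it is tight to second order. This makes the comparison theorem unnecessary.

The proof of the main theorem is complete in Sections~\ref{sec:alg}--\ref{sec:main}. For readers interested in the particular algorithm analyzed in~\cite{Mak}, a separate appendix recovers its guarantee too, again without Mulgund's results.

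\section{The algorithm}\label{sec:alg}

In Boolean Max $k$-CSP, we are given variables $x_u\in\{-1,1\}$ and constraints of arity at most $k$, each specified by its list of satisfying local assignments. We want to satisfy as many constraints as possible. Let $OPT$ denote the optimum.

We start with two standard reductions~\cite{trev98,MM}. First, split each constraint into conjunctions, one for each satisfying local assignment. These conjunctions are mutually exclusive, so no assignment changes its value. Second, extend each conjunction to length $k$ using fresh variables. This keeps $OPT$ the same, and dropping the fresh variables afterwards cannot lower the value of an assignment. The instance is now a collection $\calC$ of clauses. A clause $C$ is a set of $k$ pairs $(u,\sigma)$ with distinct $u$, and it is satisfied if $x_u=\sigma$ for all of them.

We solve the following SDP, which has a vector $v_u$ for each variable and a vector $z_C$ for each clause:
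\begin{align*}
\text{maximize: }&\sum_{C\in\calC}\|z_C\|^2\\
\text{subject to: }&\|v_u\|^2=1&&\text{for all }u,\\
&\langle \sigma v_u,z_C\rangle=\|z_C\|^2&&\text{for all }C\in\calC\text{ and }(u,\sigma)\in C.
\end{align*}
The relaxation in~\cite{MM,Mak} has two vectors $u_1,u_2$ for each variable; we keep only their difference $v_u$ and the constraints that we need. Given an assignment $x$ and a unit vector $\mathbf e$, put $v_u=x_u\mathbf e$, put $z_C=\mathbf e$ for the satisfied clauses, and put $z_C=0$ for the others. This solution is feasible, so the SDP optimum is at least $OPT$.

\paragraph{Rounding procedure}
Sample a standard Gaussian vector $g$ and compute the scores
\[
y_u=\sqrt{2/k}\,\langle v_u,g\rangle .
\]
Given $g$, choose the values of the variables independently, with
\[
\Pr(x_u=\sigma\mid g)=\frac{e^{\sigma y_u}}{2\cosh y_u}\qquad\text{for }\sigma\in\{-1,1\}.
\]

\section{Analysis of a single clause}\label{sec:clause}

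Consider a feasible SDP solution and a clause $C$, and let $s=\|z_C\|^2$. Negating $v_u$ has the same effect on the rounding as negating $x_u$. So we may rename the variables and take $C$ to be $(x_1=1)\wedge\dots\wedge(x_k=1)$. For $u=1,\dots,k$, the constraints $\|v_u\|^2=1$ and $\langle v_u,z_C\rangle=s$ say that
\begin{equation}\label{eq:decomp}
v_u=z_C+w_u,\qquad\text{where } w_u\perp z_C\text{ and }\|w_u\|^2=1-s .
\end{equation}
In particular, $0\le s\le1$.

\begin{claim}\label{claim:clause}
For $k\ge6$, the rounding satisfies $C$ with probability at least $(k-6)s/2^k$.
\end{claim}

\begin{proof}
Comparing Taylor coefficients shows that $\cosh y\le e^{y^2/2}$. Therefore,
\[
2^k\Pr(C\text{ is satisfied})=\Exp\prod_{u=1}^k\frac{e^{y_u}}{\cosh y_u}\ \ge\ \Exp\, e^{L},
\qquad\text{where } L=\sum_{u=1}^k\left(y_u-\frac{y_u^2}{2}\right).
\]
Write $\langle z_C,g\rangle=\sqrt s\,Z$ with $Z\sim\calN(0,1)$; if $s=0$, take $Z$ independent of $g$. By~\eqref{eq:decomp}, we have $y_u=\sqrt{2/k}\,(\sqrt s\,Z+\langle w_u,g\rangle)$, where $\langle w_u,g\rangle$ is independent of $Z$ and has mean $0$ and variance $1-s$. By linearity of expectation,
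\[
\Exp[L\mid Z]=\sqrt{2ks}\,Z-sZ^2-(1-s).
\]
Completing the square gives $\Exp\, e^{aZ-sZ^2}=(1+2s)^{-1/2}\,e^{a^2/(2+4s)}$ for every real $a$. Hence, by Jensen's inequality conditioned on $Z$,
\[
\Exp\, e^L\ \ge\ \Exp\, e^{\Exp[L\mid Z]}
=\frac{e^s}{\sqrt{1+2s}}\cdot e^{kr-1},
\qquad\text{where } r=\frac{s}{1+2s}\ge\frac s3 .
\]
We finish using only $e^t\ge1+t$. The first factor is at least $1$, and the second is
\[
e^{kr-1}=e^{(k-6)r-1}\cdot e^{6r}\ \ge\ (k-6)r\,(1+6r)\ \ge\ (k-6)r\,(1+2s)=(k-6)s.\qedhere
\]
\end{proof}

\section{Approximation guarantee}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $k\ge8$, Boolean Max $k$-CSP has a randomized polynomial-time algorithm with approximation guarantee
\[
\left(1-\frac7k\right)\frac{k}{2^k}.
\]
In particular, it has a $(1-O(\log k/k))k/2^k$ approximation.
\end{theorem}

\begin{proof}
Find, in polynomial time, a feasible SDP solution of value at least $(1-1/k)OPT$; the factor $1-1/k$ allows for the accuracy of the solver. Round it as in Section~\ref{sec:alg}. By Claim~\ref{claim:clause}, the expected number of satisfied clauses is at least
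\[
\frac{k-6}{2^k}\sum_{C\in\calC}\|z_C\|^2
\ \ge\ \frac{k-6}{2^k}\left(1-\frac1k\right)OPT
\ \ge\ \frac{k-7}{2^k}\,OPT.\qedhere
\]
\end{proof}

\appendix
\section{Hyperplane rounding}

This appendix is not used in the proof of Theorem~\ref{thm:main}. The algorithm analyzed in~\cite{Mak} is a mixture. With probability $1/k$, it sets every $x_u$ to the sign of $\langle v_u,g\rangle$; otherwise, it returns a uniformly random assignment. We recover its guarantee from two classical facts.
\begin{itemize}
\item \emph{Pr\'ekopa's theorem}~\cite{Prekopa}. If $H(x,y)$ is log-concave, then so is $x\mapsto\int H(x,y)\,dy$.
\item \emph{\v{S}id\'ak's inequality}~\cite{Sidak}. If $X$ is a centered Gaussian vector and $a_u\ge0$, then
\[
\Pr(|X_u|\le a_u\text{ for all }u)\ge\prod_u\Pr(|X_u|\le a_u).
\]
Integrating over level sets gives $\Exp\prod_u h_u(X_u)\ge\prod_u\Exp\, h_u(X_u)$ for all even log-concave functions $h_u\ge0$.
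\end{itemize}
The next inequality is due to Bakshi~\cite{Bakshi}, who derives it from a product inequality of Mulgund by a variational argument. We prove it directly by rotating two independent copies and iterating. This device is not new: it is standard for Brascamp--Lieb and Gaussian correlation inequalities, see Lieb~\cite{Lieb} and Nakamura and Tsuji~\cite{NT}. Let $\one$ be the all-ones vector.

\begin{claim}\label{claim:orthant}
Let $\Sigma$ be a $k\times k$ correlation matrix with $\Sigma\succeq s\one\one^{T}$, where $s>0$, and let $X\sim\calN(0,\Sigma)$. Then
\[
\Pr(X_u\ge0\text{ for all }u)\ \ge\ 2^{-k}e^{(k-1/s)/\pi}.
\]
\end{claim}

\begin{proof}
We may assume that $\Sigma$ is invertible. Otherwise, apply the claim to $(1-\delta)\Sigma+\delta I$ and $(1-\delta)s$ and let $\delta\to0$; the probabilities converge because $\Pr(X_u=0)=0$. Put $q=\one^T\Sigma^{-1}\one$. Testing $\Sigma\succeq s\one\one^T$ on the vector $\Sigma^{-1}\one$ gives $q\ge sq^2$, so $q\le1/s$.

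Let $N$ range over powers of two. Let $\varphi$ be the standard normal density, and let $p_N$ be the density of $(|Z_1|+\dots+|Z_N|)/\sqrt N$ for independent standard normal $Z_i$. Define
\[
f_N=p_N/\varphi\qquad\text{and}\qquad A_N=\Exp\prod_{u=1}^k f_N(X_u).
\]
The function $f_1$ equals $2$ on $[0,\infty)$ and $0$ elsewhere, so it suffices to show that $\log A_1\ge(k-q)/\pi$. A rotation of the plane by $45^\circ$ gives
\[
f_{2N}(x)=\int h_N(x,y)\varphi(y)\,dy,
\qquad\text{where } h_N(x,y)=f_N\Bigl(\frac{x+y}{\sqrt2}\Bigr)f_N\Bigl(\frac{x-y}{\sqrt2}\Bigr).
\]
By Pr\'ekopa's theorem and induction, every $f_N$ is log-concave. Thus $h_N(x,\cdot)$ is even and log-concave. If $X'$ is an independent copy of $X$, then $(X\pm X')/\sqrt2$ are also two independent copies of $X$. Applying \v{S}id\'ak's inequality to $X'$ with $X$ fixed, we get
\[
A_N^2=\Exp\prod_{u=1}^k h_N(X_u,X'_u)\ \ge\ \Exp\prod_{u=1}^k f_{2N}(X_u)=A_{2N}.
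\]
Hence $A_1^N\ge A_N$. Now let $Y\in\mathbb R^k$ have independent coordinates with density $p_N$. Each has mean $\sqrt{2N/\pi}$ and variance $1-2/\pi$. Writing out the density of $X$ gives
\[
A_N=(\det\Sigma)^{-1/2}\,\Exp\exp\left(\tfrac12\,Y^T(I-\Sigma^{-1})Y\right).
\]
By Jensen's inequality,
\[
N\log A_1\ \ge\ \log A_N\ \ge\ \frac{N(k-q)}{\pi}+\left(\frac12-\frac1\pi\right)\operatorname{tr}(I-\Sigma^{-1})-\frac12\log\det\Sigma .
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

Take a clause $C$ as in Section~\ref{sec:clause}, and let $K=k-2\pi\log k$. By~\eqref{eq:decomp}, the Gram matrix $\Sigma$ of $v_1,\dots,v_k$ satisfies $\Sigma\succeq s\one\one^T$. If $Ks\ge1$, then $k-1/s\ge2\pi\log k$. In this case, Claim~\ref{claim:orthant} shows that the hyperplane branch contributes at least $\frac1k\cdot k^2/2^k\ge ks/2^k$ to the probability of satisfying $C$. If $Ks<1$, the uniform branch contributes $(1-1/k)/2^k$. In both cases,
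\[
\Pr(C\text{ is satisfied})\ \ge\ \left(1-\frac1k\right)\frac{Ks}{2^k}
=\left(1-O\left(\frac{\log k}{k}\right)\right)\frac{k}{2^k}\,\|z_C\|^2 .
\]
Adding these bounds over $C\in\calC$ gives the guarantee of~\cite{Mak} for the mixture.

\end{document}
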